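\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{subtitle}[thm]{}
\numberwithin{equation}{section}

\def\a{\alpha}
\def\d{\delta}
\def\l{\lambda}
\def\p{\partial}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\bP{\mathbb{P}}
\def\I{{\rm I}}
\def\tr{\operatorname{tr}}
\def\res{\operatorname{res}}
\def\one{\mathbf{1}}
\def\fm{\mathfrak{m}}
\def\fp{\mathfrak{p}}
\def\fq{\mathfrak{q}}

\begin{document}

\title[The Hessian of $\ln\tau$ at one point]
{Recovering a solution of the $n\times n$ KdV hierarchy from the Hessian of $\ln\tau$ at one point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Terng and Uhlenbeck showed that a formal inverse scattering solution of the $n\times n$ KdV hierarchy can be recovered from the second partials of $\ln\tau$, regarded as functions. We show that the values of the second partials at a single point $t^0$ suffice, up to a reflection. The following hold for every smooth solution of the $n\times n$ KdV hierarchy, or equivalently of the Gelfand-Dickey hierarchy:
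\begin{enumerate}
\item For every $t^0$, these values determine the Taylor series of the solution up to finitely many choices.
\item For almost every $t^0$, they determine it up to the reflection $t\mapsto 2t^0-t$.
\end{enumerate}
There are no exceptional points in (2) when $n=2$. For each $n\geq 3$ we construct $2^{\lceil n/2\rceil}$ different formal inverse scattering solutions with the same second partials at the origin.
\end{abstract}

\maketitle

\section{Introduction}

A tau function encodes a solution of a soliton hierarchy in one scalar function, and it is natural to ask how much of this function is needed to get the solution back. The $n\times n$ KdV hierarchy of \cite{TU1} is gauge equivalent to the Gelfand-Dickey (GD$_n$) hierarchy. Terng and Uhlenbeck \cite{TU3} proved that its formal inverse scattering solutions are differential polynomials in the functions $(\ln\tau)_{t_1t_j}$, $1\leq j\leq n-1$. Results of the same kind for other Drinfeld-Sokolov hierarchies are in \cite{Wu, LWZ, VY}. All of them use the second partials as functions of $x=t_1$. Seen from one point, they use derivatives of $\ln\tau$ of every order.

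In this paper we use only the numbers $(\ln\tau)_{t_jt_k}(t^0)$, $j,k\geq1$, which we call the {\it Hessian at $t^0$}. We prove the following for an arbitrary smooth solution $u$, with no assumption on scattering data:
\begin{enumerate}
\item At every point $t^0$, only finitely many formal solutions have the same Hessian as $u$ (Theorem \ref{finite}).
\item If $t^0$ lies outside a countable union of hypersurfaces, the only such solutions are $u$ and its reflection in $t^0$ (Theorem \ref{main}).
\item For $n=2$ this holds at every point (Theorem \ref{kdv}). For $n\geq3$ it does not: there are $2^{\lceil n/2\rceil}$ formal inverse scattering solutions with the same Hessian at $0$ (Theorem \ref{exotic}).
\item If $u$ is real analytic, every partial of $\ln\tau$ of even order $\geq2$ is a rational function of the second partials (Corollary \ref{rational}).
\end{enumerate}
Order two is the lowest possible, because $u$ determines $\ln\tau$ only up to an affine function. The reflection cannot be avoided, because $\tau(2t^0-t)$ is again a tau function (cf. \cite{Nat}).

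Our starting point is known. Bertola, Dubrovin and Yang \cite{BDY} expressed the partials of $\ln\tau$ as traces of products of matrix resolvents (see also \cite{Dub}). The second partials are then encoded in a product $S(z,w)S(w,z)$, where $S$ is a kernel of rank $n$. This form of the two-point function appears in \cite{BE}, and for finite-gap solutions it is Fay's identity for the Szeg\H o kernel \cite{Fay}. We treat the inverse problem of finding $S$ from the product. It resembles Wigner's theorem on transition probabilities, and the problem of kernels with equal principal minors \cite{Ste}, but only minors of size at most two are available here. We know of no earlier solution.

The proof has two parts. We first show that the Hessian determines an algebraic variety $X$ such that $S$ is a rational function on $X\times X$. Finding $S$ then means splitting a known divisor into two halves. We next show that the flows move the divisor of $S$ transversally to itself, which forces its moving part to be irreducible at a general time.

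Two questions remain open. We do not know the largest possible number of solutions with a given Hessian. Also, (2) uses a general point in the first $2n-1$ times, and we do not know whether a general point of the $x$-axis is enough.

The paper is arranged as follows. Section \ref{review} recalls the hierarchy and introduces $S$. Section \ref{field} proves (1) and treats $n=2$. Section \ref{divisor} proves the irreducibility theorem, and section \ref{recover} deduces (2) and (4). The examples are constructed in the last section.

\section{The $n\times n$ KdV hierarchy and its tau function}\label{review}

In this section we list the known facts that we use, and translate the problem into one about a kernel. Throughout, $n\geq2$, $\a=e^{2\pi i/n}$, and
$$J=\l e_{n1}+e_{12}+\cdots+e_{n-1,n}.$$
The {\it degree\/} of $\l^pe_{il}$ is $np+l-i$, so $J$ has degree $1$. A subscript $+$ denotes the part of a series that is polynomial in $\l$. We call $Q\in gl(n,\C((\l^{-1})))$ {\it admissible\/} if $Q^n=\l\I$ and all terms of $Q-J$ have degree $\leq0$.

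\begin{subtitle}{\bf The hierarchy} (\cite{DS, TU1, TU3, BDY})

(a) For a lower triangular traceless $u(x)$ there is a unique admissible $Q=Q(u)$ commuting with $\p_x-(J+u)$. Its coefficients are differential polynomials in $u$.

(b) The phase space of the $n\times n$ KdV hierarchy is a cross section for the gauge action of lower unipotent matrices on such $u$. For $n\nmid j$ the $j$-th flow is $u_{t_j}=[\p_x-(J+u),U_j]$, where $U_j=(Q^j)_+-\eta_j$ and $\eta_j$ is strictly lower triangular and independent of $\l$. The flows commute, $t_1=x$, $U_1=J+u$, and
\begin{equation}\label{lax}
Q_{t_j}=[U_j,Q].
\end{equation}
Solutions do not depend on $t_j$ when $n\mid j$.

(c) The tau function satisfies
\begin{equation}\label{omega}
(\ln\tau)_{t_jt_k}=\Omega_{jk}(Q):=\res_\l\tr\big(Q^j\,\p_\l(Q^k)_+\big).
\end{equation}
These functions are gauge invariant, so our results apply equally to GD$_n$.

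(d) $u$ is a differential polynomial in $\Omega_{11},\ldots,\Omega_{1,n-1}$ (\cite[\S5]{TU3}).

(e) The hierarchy comes from a splitting $L_\pm$ of the loop group of $SL(n,\C)$. Loops in $L_+$ are holomorphic in $|\l|<1$, loops in $L_-$ are holomorphic in $1<|\l|\leq\infty$, and $L_+L_-$ contains a neighborhood of $\I$. Each $f\in L_-$ gives a formal inverse scattering solution $u_f$, and $Q(u_f)=fJf^{-1}$ at $t=0$.

A {\it formal solution at $t^0$\/} is a solution of all the flows that is a power series in $t-t^0$. It is determined by its Taylor series in $x$, which is arbitrary. So a smooth solution of finitely many flows defines a formal solution at each point of its domain, and a real analytic one is determined by it.

Let $\omega$ be the anti-diagonal permutation matrix. The map $A\mapsto\omega A^t\omega$ fixes $J$ and preserves lower triangular matrices. Hence $\omega\,u(2t^0-t)^t\omega$ is gauge equivalent to a solution, whose tau function is $\tau(2t^0-t)$. We call this solution the {\it reflection\/} of $u$ in $t^0$.
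\end{subtitle}

\begin{subtitle}{\bf The kernel}

Put $\l=z^n$, $\mu=w^n$ and $F=\C((z^{-1}))$. Let $\bar F$ be the field of Puiseux series in $z^{-1}$, which is algebraically closed. We write elements of $F\otimes_\C F$ as functions of $(z,w)$, and set $h^*(z,w)=h(w,z)$.

For admissible $Q$ define
$$P(z)=\frac1n\sum_{j=0}^{n-1}z^{-j}Q(z^n)^j.$$
The matrices $P(\a^kz)$, $0\leq k<n$, are orthogonal idempotents, and
\begin{equation}\label{spec}
Q^j=\sum_{k=0}^{n-1}(\a^kz)^jP(\a^kz),\qquad j\in\mathbb Z.
\end{equation}
The degree condition gives $P_{il}=z^{i-l}(\frac1n+O(z^{-1}))$. So $P$ has trace $1$ and rank $1$. Write $P=\psi\phi$, where $\phi$ is the first row of $P$ and $\psi$ is a column with $\psi_1=1$. Then
\begin{equation}\label{lead}
\psi_i=z^{i-1}(1+O(z^{-1})),\qquad \phi_l=z^{1-l}(\tfrac1n+O(z^{-1})).
\end{equation}
Set $\phi^{(k)}=\phi(\a^kz)$ and $\psi^{(k)}=\psi(\a^kz)$. These are dual bases. Define
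$$S(z,w)=\phi(z)\psi(w),\qquad G(z,w)=\tr\big(P(z)P(w)\big)=SS^*.$$
Let $v_k$ be the order of vanishing along $w=\a^kz$, computed by Taylor expansion in $w$. The leading part of $S$ is $\frac1n\sum_{i=0}^{n-1}(w/z)^i$, which has simple roots. Therefore
\begin{equation}\label{orders}
v_0(S)=v_0(S^*)=0,\qquad v_k(S)=v_k(S^*)=1\quad(1\leq k<n).
\end{equation}
\end{subtitle}

The next formula is a form of the two-point formula of \cite{BDY}. It shows that knowing the Hessian is the same as knowing $G$.

\begin{prop}\label{two}
As series in $w^{-1}$ with coefficients in $F$,
$$\frac{n^2(zw)^{n-1}G(z,w)}{(\mu-\l)^2}=\frac1{(w-z)^2}+\sum_{j,k\geq1}\Omega_{jk}\,z^{-j-1}w^{-k-1}.$$
\end{prop}

\begin{proof}
By \eqref{spec}, for all integers $j,k$ the coefficient of $z^{-j-1}w^{-k-1}$ on the left is
$$\res_\l\res_\mu\frac{\tr(Q^j(\l)Q^k(\mu))}{(\mu-\l)^2}=\res_\l\tr\big(Q^j\p_\l(Q^k)_+\big).$$
Non-positive powers of $Q$ contain no positive power of $\l$. So this is zero for $k\leq0$, and for $j\leq0<k$ the subscript $+$ can be dropped. Orthogonal idempotents satisfy $\tr(P(\a^lz)\,\p_\l P(\a^mz))=0$. Hence in the last case the residue is $k$ if $j+k=0$, and $0$ otherwise.
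\end{proof}

\begin{prop}\label{kernel}
Let $Q,Q'$ be admissible, with kernels $S,S'$.
\begin{enumerate}
\item If $S'=g(z)h(w)S$ with $g,h\in F$, then $Q'$ is conjugate to $Q$ by a constant matrix. If $S'=g(z)h(w)S^*$, then $Q'$ is conjugate to $Q^t$.
\item Suppose $Q,Q'$ are the values of $Q(u),Q(u')$ at $t^0$ for formal solutions $u,u'$. If $Q'$ is conjugate to $Q$, then $u'=u$. If $Q'$ is conjugate to $Q^t$, then $u'$ is the reflection of $u$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By \eqref{lead}, the entries of $\phi$ are linearly independent over $\C$, and so are those of $\psi$. So in the first case $\psi'=hA\psi$ and $\phi'=g\phi A^{-1}$ for some $A\in GL(n,\C)$. Taking traces gives $P'=APA^{-1}$, and we apply \eqref{spec}. The second case is the same, since $S^*=\psi^t(z)\phi^t(w)$.

(2) $\Omega_{jk}$ is an integer polynomial in the coefficients of $Q$, invariant under conjugation and transposition. On conjugation invariant polynomials, \eqref{lax} acts as the vector field $[(Q^j)_+,Q]$. This vector field commutes with conjugation and changes sign under transposition. So each partial of $\ln\tau$ of order $m\geq2$ is a conjugation invariant integer polynomial in the coefficients of $Q$, and transposition multiplies it by $(-1)^m$. Now use (d).
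\end{proof}

\section{The field of the Hessian}\label{field}

In this section we show that all admissible $Q$ with a given Hessian have kernels defined over the same field. Let $E\subset F$ be the field generated over $\C$ by the entries of $P(z)$.

\begin{thm}\label{gram}
$E$ is generated over $\C$ by the coefficients of $G(z,w)$ as a series in $w$. In particular, $E$ depends only on the Hessian.
\end{thm}

Let $V\subset gl(n,\C)$ be the span of the coefficients of $P$, and let $W=V\cap V^\perp$ with respect to the trace form. The space $W$ need not be zero, so we need the following lemma.

\begin{lem}\label{radical}
If $Y\in gl(n,\bar F)$ has rank at most one and $Y-P\in W\otimes\bar F$, then $Y=P$.
\end{lem}

\begin{proof}
{\it Step 1.} For $A\in gl(n,\bar F)$ put $\hat A_{il}=z^{l-i}A_{il}$. Call the coefficient of the highest power of $z$ in $\hat A$ the {\it symbol\/} of $A$. Then $n\hat P=\one+O(z^{-1})$, where $\one$ has all entries $1$. The symbol of a constant matrix is its part on the first nonzero diagonal $i-l=m$.

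Let $V^0,W^0$ be the spans of the symbols of elements of $V,W$. Both are spanned by matrices supported on single diagonals. Choosing a basis of $W$ with independent symbols, we see that the symbol of any nonzero element of $W\otimes\bar F$ lies in $W^0$. Since $\tr(\hat A\hat B)=\tr(AB)$, the space $W^0$ is orthogonal to $V^0\supset W^0$. Let $T_m$ be the matrix with ones on the diagonal $i-l=m$ and zeros elsewhere. For $|m|<n$, the coefficient of $z^m$ in $P$ has symbol $T_m/n$. So every element of $W^0$ has sum zero along each diagonal.

Suppose $\hat Y$ contains a positive power of $z$. Then the symbol of $Y$ is a nonzero matrix $(b_ia_l)$ in $W^0$. Its diagonal sums are the coefficients of $(\sum b_iy^i)(\sum a_ly^{-l})$, and these cannot all vanish. Hence the constant term of $n\hat Y$ has the form $(b_ia_l)$, and $N:=(b_ia_l)-\one\in W^0$.

{\it Step 2.} We show that $N=0$. Since $b_1a_n=1$, we may assume $b_1=a_n=1$. Put $p_s=b_{1+s}$ and $q_s=a_{n-s}$ for $0\leq s<n$. The diagonal sums of $N$ vanish, so
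\begin{equation}\label{fejer}
\Big(\sum p_sy^s\Big)\Big(\sum q_sy^s\Big)=(1+y+\cdots+y^{n-1})^2.
\end{equation}
Both factors have degree $n-1$ and all their roots on the unit circle. With $\epsilon=p_{n-1}$ this gives $p_{n-1-s}=\epsilon\bar p_s$ and $q_{n-1-s}=\epsilon^{-1}\bar q_s$. Hence, for $0\leq s\leq r<n$,
$$N_{1+s,\,n-r+s}=p_sq_{r-s}-1,\qquad N_{n-r+s,\,1+s}=\bar p_{r-s}\bar q_s-1.$$
These two diagonals of $N$ belong to $W^0$, so they are orthogonal:
\begin{equation}\label{iso}
\sum_{s=0}^r(p_sq_{r-s}-1)(\bar p_{r-s}\bar q_s-1)=0.
\end{equation}
Suppose $r\geq1$ and $p_s=q_s=1$ for all $s<r$. Then \eqref{fejer} gives $q_r-1=-(p_r-1)$, and \eqref{iso} becomes $-2|p_r-1|^2=0$. By induction all $p_s$ and $q_s$ equal $1$, so $N=0$.

{\it Step 3.} We can now write $Y=\tilde\psi\tilde\phi$, where $\tilde\psi,\tilde\phi$ have the leading terms \eqref{lead}. Since $Y-P$ is orthogonal to $V$,
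$$\big(\tilde\phi\,\psi(w)\big)\big(\phi(w)\tilde\psi\big)=\tr(YP(w))=G(z,w).$$
For $1\leq k<n$ the right side has a double zero at $w=\a^kz$. The leading terms show that each factor on the left has nonzero $w$-derivative there. So both factors vanish there. Thus $\tilde\phi$ is a multiple of $\phi$, and $\tilde\psi$ is a multiple of $\psi$. Setting $w=z$ gives $Y=P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gram}]
Let $E_0$ be the field generated by the coefficients of $G$. It contains $\tr(PA)$ for all $A\in V$. Consider the conditions
$$Y\in V\otimes\bar F,\qquad \operatorname{rank}Y\leq1,\qquad \tr(YA)=\tr(PA)\ \text{ for all }A\in V.$$
They define a variety over $E_0$. By Lemma \ref{radical} its only $\bar F$-point is $P$. In characteristic zero such a point is $E_0$-rational.
\end{proof}

For a finitely generated extension $K$ of $\C$, the ring $K\otimes_\C K$ is a regular noetherian domain. If $X$ is a normal model of $K$, the prime divisors of this ring are the prime divisors of $X\times X$ that dominate both factors. Its units are the nonzero products $g(z)h(w)$ (\cite{Ros}).

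\begin{thm}\label{finite}
Only finitely many formal solutions at $t^0$ have a given Hessian at $t^0$.
\end{thm}

\begin{proof}
By Proposition \ref{two} and Theorem \ref{gram}, all these solutions have the same $G$ and the same $E$. Their kernels lie in $E\otimes E$ and divide $G\neq0$. So there are finitely many possibilities for the divisor of the kernel. The divisor determines the kernel up to a unit, and hence determines the solution by Proposition \ref{kernel}.
\end{proof}

\begin{thm}\label{kdv}
If $n=2$, the Hessian at $t^0$ determines a formal solution at $t^0$ up to reflection.
\end{thm}

\begin{proof}
Here $Q=\sum Q_p\l^p$ is traceless and $2P=\I+z^{-1}Q$. So $G$ determines all $\tr(Q_pQ_r)$. The matrices $Q_1=e_{21}$ and $Q_0$ span a nondegenerate plane in $sl(2,\C)$, so the span of all the $Q_p$ is nondegenerate. If $Q'$ has the same $G$, then $Q_p\mapsto Q'_p$ is therefore a well-defined isometry, and it extends to $sl(2,\C)$. Every isometry of $sl(2,\C)$ is a conjugation, or a conjugation composed with transposition. Apply Proposition \ref{kernel}(2).
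\end{proof}

\section{The divisor of the kernel}\label{divisor}

In this section we prove that the divisor of $S$ is essentially irreducible at a general time. The following definition expresses ``general time'' algebraically. Derivations of $\C$ are only required to be $\Q$-linear, and they act on series coefficient by coefficient.

\begin{defn}
An admissible $Q$ is {\it general\/} if for each $j$ with $1\leq j\leq2n-1$, $j\neq n$, there are a derivation $\d_j$ of $\C$ and a strictly lower triangular matrix $\eta_j$ such that
$$\d_jQ=[U_j,Q],\qquad U_j=(Q^j)_+-\eta_j.$$
\end{defn}

For the rest of this section $Q$ is general and $K=E(\l)$.

\begin{thm}\label{irred}
The divisor of $S$ in $K\otimes K$ has at most one component that is not contained in $\{\l=\mu\}$, and such a component has multiplicity one.
\end{thm}

From $\d_jP=[U_j,P]$ we get
\begin{equation}\label{move}
\d_j\psi=U_j\psi-\chi\psi,\qquad \d_j\phi=-\phi U_j+\chi\phi,\qquad \chi=(U_j\psi)_1.
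\end{equation}
Let $X$ be the normalization of the Zariski closure over $\C$ of the point $(\l,[\phi],[\psi])$ in $\bP^1\times\bP^{n-1}\times\bP^{n-1}$. Its function field is $K$. Let $X^\circ\subset X$ be the set where $\l\neq\infty$.

By \eqref{move}, $\d_j$ preserves the coordinate rings of the standard affine charts of the closure over $\l\neq\infty$. A derivation of a noetherian domain containing $\Q$ preserves its integral closure (\cite{Sei}). So $\d_j$ preserves the local rings of $X^\circ$, and $\d_j\otimes1+1\otimes\d_j$, also written $\d_j$, preserves those of $X^\circ\times X^\circ$. We will use the standard fact that, in a noetherian $\Q$-algebra, the minimal primes of an ideal stable under a derivation are stable.

Near a point of $X\times X$, let $a$ and $b$ be regular nowhere vanishing multiples of $\phi(z)$ and $\psi(w)$. The local equations $\nu=ab$ define a divisor $D$ on $X\times X$, which induces the divisor of $S$ in $K\otimes K$. On $X^\circ\times X^\circ$, \eqref{move} gives
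\begin{equation}\label{dnu}
\d_j\nu\equiv(\mu-\l)\sigma_j\pmod\nu,\qquad \sigma_j=a\,\frac{U_j(\mu)-U_j(\l)}{\mu-\l}\,b.
\end{equation}
The proof of Theorem \ref{irred} rests on three lemmas.

\begin{lem}\label{transversal}
At each point of $D\cap(X^\circ\times X^\circ)$ some $\sigma_j$ is nonzero.
\end{lem}

\begin{proof}
Let $1\leq j\leq2n-1$. A term $\l^pe_{il}$ of $Q^j$ with $p\geq1$ has $i-l\geq np-j\geq n-j$. Equality holds throughout only for the term $\l T_{n-j}$ of $J^j$. So the difference quotient of $(Q^j)_+$ is $T_{n-j}$ plus a matrix supported on $i-l>n-j$.

At the given point, let $i$ be the largest index with $a_i\neq0$ and $l$ the smallest index with $b_l\neq0$. If $i=l$, then $\nu=a_ib_i\neq0$, which is false. So $j=n-i+l$ is different from $n$, and $\sigma_j=a_ib_l\neq0$.
\end{proof}

The next lemma is a version of Zariski's lemma on derivations \cite{Zar}.

\begin{lem}\label{zariski}
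Let $(\mathcal O,\fm)$ be the local ring of a normal complex variety at a point, $\d$ a derivation of $\mathcal O$, and $\nu\in\fm$. If $\d\nu$ is a unit, then $\nu\mathcal O$ is prime.
\end{lem}

\begin{proof}
After rescaling $\d$ we have $\d\nu=1$. The formula $\pi(r)=\sum_{k\geq0}(-\nu)^k\d^k(r)/k!$ defines a ring homomorphism from $\mathcal O$ to its completion $\hat{\mathcal O}$. Since $\pi(\nu)=0$ and $\pi(r)\equiv r$ modulo $\nu\hat{\mathcal O}$, its kernel is $\nu\hat{\mathcal O}\cap\mathcal O=\nu\mathcal O$. The ring $\hat{\mathcal O}$ is a domain by analytic normality (\cite[Ch.~VIII, \S13]{ZS}).
\end{proof}

The third lemma controls the locus $\l=\mu$. Let $Z$ be the Zariski closure over $\C(\l)$ of the point $([\phi],[\psi])$ in $\bP^{n-1}\times\bP^{n-1}$. Each $([\phi^{(k)}],[\psi^{(k)}])$ is a generic point of $Z$, since $z\mapsto\a^kz$ fixes $\C(\l)$.

\begin{lem}\label{fixed}
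Every irreducible component of $Z$ over $\bar F$ contains one of the points $([\phi^{(k)}],[\psi^{(k)}])$.
\end{lem}

\begin{proof}
In this proof $a,b$ are the homogeneous coordinates. Extend $\d=\d_1$ to $\bar F[a,b]$ by $\d a=-aU_1$ and $\d b=U_1b$. By \eqref{move} the ideal of $Z$ is $\d$-stable. Hence so is the ideal $\fq$ of any component $Z_1$.

Use the coordinates $a^{(k)}=a\psi^{(k)}$ and $b^{(k)}=\phi^{(k)}b$. By \eqref{move},
$$\d a^{(k)}=-\chi_ka^{(k)},\qquad \d b^{(k)}=\chi_kb^{(k)},\qquad \chi_k=\a^kz+O(1).$$
Give $a^{(k)}$ the weight $-\a^k$ and $b^{(k)}$ the weight $\a^k$. A monomial $m$ of weight $\theta$ then has $\d m=\chi_mm$ with $\chi_m=\theta z+O(1)$.

We claim that $\fq$ is spanned by bihomogeneous polynomials of pure weight. In each bidegree, take a reduced echelon basis of $\fq$ with respect to the monomials. For a basis element $h=m_0+\sum c_mm$, the element $\d h-\chi_{m_0}h$ of $\fq$ contains no pivot monomial, so it is zero. Thus $\d c_m=(\chi_{m_0}-\chi_m)c_m$. But $\d c/c=O(1)$ for every nonzero $c\in\bar F$. So $m$ and $m_0$ have the same weight whenever $c_m\neq0$, which proves the claim.

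By strict convexity of the unit disc, $(b^{(k)})^r$ is the only monomial in $b$ of its degree and weight. The same holds for $(a^{(k)})^r$ among monomials in $a$.

Choose $k$ with $b^{(k)}\notin\fq$. An element of $\fq\cap\bar F[b]$ of pure degree and weight that is nonzero at $\psi^{(k)}$ would be a multiple of a power of $b^{(k)}$, which is impossible. So $[\psi^{(k)}]$ lies in the projection of $Z_1$ to the second factor.

This point is generic in the projection of $Z$. Hence it is generic in the projection of $Z_1$ over the algebraic closure of $\C(\l)$. Also $ab$ does not vanish identically on $Z_1$, because $\phi\psi=1$ and the components of $Z$ are conjugate. Therefore $Z_1$ contains a point $([\tilde a],[\psi^{(k)}])$ with $\tilde a\psi^{(k)}\neq0$.

Suppose $h\in\fq$ is bihomogeneous of pure weight and $h(\phi^{(k)},\psi^{(k)})\neq0$. Then $h(a,\psi^{(k)})$ is a nonzero multiple of a power of $a^{(k)}$. So it does not vanish at $\tilde a$, a contradiction.
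\end{proof}

\begin{cor}\label{branch}
Every minimal prime $\fp$ over $\l-\mu$ in $K\otimes K$ is contained in $\fm_k=\{h\mid v_k(h)>0\}$ for some $k$. In the local ring at $\fm_k$, the prime $\fp$ is generated by $\l-\mu$.
\end{cor}

\begin{proof}
The minimal primes correspond to the irreducible components of $Z\times_{\C(\l)}Z$. By Lemma \ref{fixed}, each component contains a point given by $w=\a^kz$. The local ring at $\fm_k$ is regular, and $\l-\mu\notin\fm_k^2$ because $v_k(\l-\mu)=1$. So $\l-\mu$ is prime in that ring.
\end{proof}

\begin{subtitle}{\bf Proof of Theorem \ref{irred} when $\dim X\geq2$}

If $[\psi]$ were algebraic over $\C(\l)$, all $[\psi^{(k)}]$ would be, and so would $[\phi]$, by duality. Then $X$ would be a curve. So $[\psi]$ is transcendental over $\C(\l)$, and likewise $[\phi]$.

Let $X\to C\to\bP^1$ be the Stein factorization of $\l$. Choose a dense open set $C^\circ\subset C$, containing no pole of $\l$, over which every fibre $X_c$ is irreducible and $[\phi]$, $[\psi]$ are both nonconstant on $X_c$. Let
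$$B=\{(c,c')\in C^\circ\times C^\circ\mid\l(c)\neq\l(c')\},$$
and let $D_B$ be the part of $D$ over $B$.

The fibre of $D_B$ over $(c,c')$ is the preimage of a hyperplane under
$$X_c\times X_{c'}\longrightarrow\bP^{n-1}\times\bP^{n-1}\subset\bP^{n^2-1}.$$
The source is irreducible and complete, and the image has dimension at least $2$. The preimage of any hyperplane under such a map is nonempty and connected (\cite[Theorem 3.3.3]{Laz}). Since $D_B\to B$ is proper and $B$ is connected, $D_B$ is connected.

By \eqref{dnu} and Lemmas \ref{transversal} and \ref{zariski}, all local rings of $D_B$ are domains. So $D_B$ is reduced and irreducible. Every prime divisor of $K\otimes K$ not contained in $\{\l=\mu\}$ meets the part of $X\times X$ over $B$. The theorem follows in this case. \qed
\end{subtitle}

\begin{subtitle}{\bf Proof of Theorem \ref{irred} when $X$ is a curve}

Now $X$ is a smooth projective curve, say of genus $g$. By Lemma \ref{fixed}, $\l$ has degree $n$ on $X$. Since $\psi_2=z+O(1)$ lies in $K$, the function $\l$ has a single pole $\infty$. The local ring there is $K\cap\C[[z^{-1}]]$, so the $\d_j$ preserve all local rings of $X\times X$.

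The preimage of the diagonal of $\bP^1\times\bP^1$ is a reduced divisor $\Delta+\Gamma$, where $\Delta$ is the diagonal of $X\times X$. By Corollary \ref{branch} and \eqref{orders},
$$D=\Gamma+D_1,$$
where $D_1$ is effective and has no component in common with $\Delta+\Gamma$. The entries of $\phi$, and those of $\psi$, are linearly independent, so $D_1$ contains no fibre of either projection. By \eqref{lead}, $D$ and $\Gamma$ both have multiplicity $n-1$ at $(\infty,\infty)$. So this point is not on $D_1$.

{\it Step 1. The local equation $h$ of $D_1$ is irreducible at each $p\in D_1$.}

Suppose $h=h_1\cdots h_r$, with $r\geq2$ and each $h_i$ irreducible in the local ring at $p$. Then $\d_jh\in\fm_p$ for all $j$.

First let $p=(\infty,p_2)$, so $h=\nu$. Take $a=\phi/\phi_1=(1,O(z^{-1}),\ldots,O(z^{-1}))$. Then $b_1(p_2)=0$ and $\d_ja$ vanishes at $\infty$. Hence $(\d_j\nu)(p)=(U_jb)_1(p_2)$. For $j<n$ the first row of $U_j$ has entry $1$ in position $j+1$ and zeros after it. Let $j+1$ be the smallest index with $b_{j+1}(p_2)\neq0$. Then $(\d_j\nu)(p)\neq0$, a contradiction. The case $p=(p_1,\infty)$ is the same, using the last column of $U_j$.

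Now let $p\in X^\circ\times X^\circ$. Write $\mu-\l=\gamma d$ and $\nu=\gamma h$, where $\gamma$ and $d$ are local equations of $\Gamma$ and $\Delta$. The ideals $(\gamma)$ and $(d)$ are $\d_j$-stable, since $\d_j(\mu-\l)=0$. By \eqref{dnu} and Lemma \ref{transversal}, there is a $j$ such that
\begin{equation}\label{dh}
\d_jh\equiv d\sigma_j\pmod h,\qquad \sigma_j(p)\neq0.
\end{equation}
If $p\notin\Delta$, this contradicts $\d_jh\in\fm_p$.

If $p\in\Delta$, then $\d_j$ acts on the discrete valuation ring $\mathcal O_p/(d)$. By \eqref{dh} it preserves the nonzero proper ideal generated by $h$. So it preserves the maximal ideal, and hence every ideal. Thus $\d_jh_i\in(h_i,d)$ for each $i$. Since $r\geq2$, the Leibniz rule gives $\d_jh\in(h)+d\,\fm_p$. With \eqref{dh} this shows that $h$ divides $d$, which is impossible.

{\it Step 2. $D_1$ has at most one component.}

By Step 1, $D_1$ is reduced and its components are disjoint. Let $A$ be a component, with local equations $h_A$. The restrictions of $\d_jh_A$ to $A$ form a section of $\mathcal O(A)|_A$. By \eqref{dh} this section is nonzero for some $j$. So $A^2\geq0$.

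Suppose there are two or more components. A curve orthogonal to a class of positive square has negative square, by the Hodge index theorem. So every component has square zero, and $D_1^2=0$.

Let $f_1,f_2$ be the classes of the fibres of the two projections. Both $D$ and $\Delta+\Gamma$ are numerically combinations of $f_1$ and $f_2$. Hence
$$D_1\equiv\Delta+(e_1-1)f_1+(e_2-1)f_2,$$
where $e_1=D_1\cdot f_2$ and $e_2=D_1\cdot f_1$. Using $\Delta^2=2-2g$ we get
$$0=D_1^2=2e_1e_2-2g,\qquad 0\leq D_1\cdot\Delta=e_1+e_2-2g.$$
So $e_1+e_2\geq2e_1e_2$. But $e_1,e_2\geq2$, because $D_1$ has two components and neither is a fibre. This is a contradiction. \qed
\end{subtitle}

\section{Recovering the solution}\label{recover}

In this section we deduce the main theorem. Note that in the next proposition only one of the two matrices is assumed to be general.

\begin{prop}\label{rigid}
Let $Q$ be general and $Q'$ admissible, with $\Omega_{jk}(Q')=\Omega_{jk}(Q)$ for all $j,k$. Then $Q'$ is conjugate to $Q$ or to $Q^t$ by a constant matrix.
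\end{prop}

\begin{proof}
By Proposition \ref{two} and Theorem \ref{gram}, $S'$ lies in $K\otimes K$ and $S'S'^*=SS^*$. Let $D_1$ and $D_1'$ be the parts of the divisors of $S$ and $S'$ not contained in $\{\l=\mu\}$. They are effective, and
$$D_1'+D_1'^*=D_1+D_1^*.$$
By Theorem \ref{irred}, $D_1$ is zero or prime. So $D_1'$ equals $D_1$ or $D_1^*$. Put $h=S'/S$ or $h=S'/S^*$ accordingly. The divisor of $h$ is supported on $\{\l=\mu\}$.

Let $\fp$ be a minimal prime over $\l-\mu$, and choose $k$ as in Corollary \ref{branch}. In the local ring at $\fm_k$, the function $h$ is a unit times a power of $\l-\mu$. So the order of $h$ along $\fp$ is $v_k(h)$, which is zero by \eqref{orders}. Hence $h$ is a unit of $K\otimes K$, and Proposition \ref{kernel}(1) applies.
\end{proof}

\begin{thm}\label{main}
Let $N\geq2n-1$, and let $u$ be a smooth solution of the flows $t_1,\ldots,t_N$ of the $n\times n$ KdV hierarchy on an open set $O\subset\R^N$. There is a set $\Sigma\subset O$, contained in a countable union of smooth hypersurfaces, with the following property. If $t^0\in O\setminus\Sigma$ and $u'$ is any formal solution at $t^0$ such that
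$$(\ln\tau')_{t_jt_k}(t^0)=(\ln\tau)_{t_jt_k}(t^0)\quad\text{for all }j,k,$$
then $u'$ is the formal solution defined by $u$, or its reflection in $t^0$.
\end{thm}

\begin{proof}
Let $\mathcal R$ be the ring of functions on $O$ generated over $\Q$ by the entries of the coefficients of $Q(u)$ and all their partial derivatives. It is countable. Let $\Sigma$ be the union, over $h\in\mathcal R$, of the sets $\{h=0,\ dh\neq0\}$. By the implicit function theorem, applied to the real and imaginary parts of $h$, each of these sets lies in two smooth hypersurfaces.

Let $t^0\notin\Sigma$. If $h\in\mathcal R$ vanishes at $t^0$, so do its first partials. Hence
$$\d_j\big(h(t^0)\big)=h_{t_j}(t^0)$$
is a well-defined derivation of the subring $\{h(t^0)\mid h\in\mathcal R\}$ of $\C$. In characteristic zero it extends to a derivation of $\C$. By \eqref{lax}, the value of $Q(u)$ at $t^0$ is general. The theorem now follows from Propositions \ref{rigid} and \ref{kernel}(2).
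\end{proof}

If $u$ differs from its reflection, some partial of $\ln\tau$ of odd order $\geq3$ is nonzero at $t^0$. This one further number decides between the two.

\begin{cor}\label{rational}
Suppose also that $O$ is connected and $u$ is real analytic. Then every partial of $\ln\tau$ of even order $\geq2$, and every product of two partials of odd order $\geq3$, is a rational function over $\Q$ of finitely many second partials.
\end{cor}

\begin{proof}
Choose $t^0$ at which no nonzero element of $\mathcal R$ vanishes. Then $t^0\notin\Sigma$. Let $Q$ be the value of $Q(u)$ at $t^0$, and let $\gamma$ be an automorphism of $\C$ fixing every $\Omega_{jk}(Q)$. Then $\gamma Q$ is admissible and has the same Hessian. So it is conjugate to $Q$ or $Q^t$.

The functions in question are integer polynomials in the coefficients of $Q$, invariant under conjugation and transposition. So their values at $t^0$ are fixed by every such $\gamma$, and therefore lie in the field generated over $\Q$ by the $\Omega_{jk}(Q)$. By the choice of $t^0$, a polynomial relation among values of elements of $\mathcal R$ at $t^0$ holds on all of $O$.
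\end{proof}

\section{Exceptional points}\label{except}

In this section we show that the set $\Sigma$ cannot be dispensed with when $n\geq3$.

\begin{thm}\label{exotic}
For each $n\geq3$ there are $2^{\lceil n/2\rceil}$ elements $f\in L_-$ such that the solutions $u_f$ have pairwise different Taylor series at $0$ and the same Hessian at $0$.
\end{thm}

Put $\xi=z^{-1}$ and $\zeta=w^{-1}$. The {\it rank\/} of a series in $(\xi,\zeta)$ is the rank of its coefficient matrix. We first show how to produce solutions from kernels.

\begin{lem}\label{realize}
Let $H(\xi,\zeta)$ be a convergent power series of rank at most $n$, of the form
$$H=\frac{\zeta^n-\xi^n}{\zeta-\xi}\,\big(1+\text{higher order terms}\big).$$
For small $\epsilon>0$ put $H_\epsilon=\epsilon^{1-n}H(\epsilon\xi,\epsilon\zeta)$. Then there is $f\in L_-$ such that the kernel of $u_f$ at $t=0$ is $H_\epsilon$, up to a factor $g(z)h(w)$. In particular,
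\begin{equation}\label{GH}
G=\frac{H_\epsilon H_\epsilon^*}{H_\epsilon(\xi,\xi)\,H_\epsilon(\zeta,\zeta)}.
\end{equation}
\end{lem}

\begin{proof}
For $1\leq i\leq n$, write the coefficient of $\xi^{i-1}$ in $w^{n-1}H_\epsilon$ as $\tilde\psi_i(w)$. Then $\tilde\psi_i=w^{i-1}(1+O(w^{-1}))$. These series are independent and the rank is at most $n$. So $w^{n-1}H_\epsilon=\tilde\phi(z)\tilde\psi(w)$ for some row $\tilde\phi$.

Define $M(\l)$ by
$$M(z^n)\,(1,z,\ldots,z^{n-1})^t=\tilde\psi(z).$$
Then $M$ is $\I$ plus terms of negative degree. So $Q=MJM^{-1}$ is admissible, with eigenvectors $\tilde\psi(\a^kz)$. Since $H_\epsilon$ vanishes on $\zeta=\a^k\xi$ for $1\leq k<n$, we get $P=\tilde\psi\tilde\phi/(\tilde\phi\tilde\psi)$. This gives the stated kernel, and \eqref{GH}.

As $\epsilon\to0$, the loop $M$ is holomorphic near $|\l|\geq1$ and tends to $\I$. So we can factor $(\det M)^{-1/n}M=M_+f$ with $M_+\in L_+$ and $f\in L_-$. The factor $M_+$ extends holomorphically to the sphere, so it is constant. Hence $fJf^{-1}$ is conjugate to $Q$ by a constant matrix.
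\end{proof}

\begin{subtitle}{\bf Proof of Theorem \ref{exotic}}

Let $\Phi(\rho,y)=\rho^n-y^2\rho-y$. By the implicit function theorem there is a convergent series $r(\xi)=\xi+O(\xi^{n+2})$ with $\Phi(r(\xi),\xi^n)=0$. Put $\rho_0=r(\xi)$ and $\rho=r(\zeta)$, and define
$$\Theta=\frac{\Phi(\rho,\xi^n)}{\rho-\rho_0}.$$
Subtracting $\Phi(\rho_0,\xi^n)=0$ or $\Phi(\rho,\zeta^n)=0$ from the numerator gives
\begin{equation}\label{Theta}
\Theta=\sum_{i=0}^{n-1}\rho_0^i\rho^{n-1-i}-\xi^{2n}
=\frac{\zeta^n-\xi^n}{\rho-\rho_0}\,\big(1+(\xi^n+\zeta^n)\rho\big).
\end{equation}

Let $m=\lfloor(n-1)/2\rfloor$. For each of the $2^m$ vectors $c=(\pm2,\pm2^2,\ldots,\pm2^m)$ put
$$H_c=\Theta\,\prod_{i=1}^m\big(1+c_i(\rho-\rho_0)\big).$$
Write the product as $1+(\rho-\rho_0)\,q$, where $q$ is a polynomial in $\rho-\rho_0$ of degree $m-1$. Then
$$H_c=\sum_{i=0}^{n-1}\rho_0^i\rho^{n-1-i}-\xi^{2n}+\rho^nq-(\xi^{2n}\rho+\xi^n)\,q.$$
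Since $m\leq n-1-m$, every term here is of one of two kinds. It is either $\rho_0^i$ times a function of $\zeta$ with $i<m$, or a function of $\xi$ times $\rho^l$ with $l<n-m$. So $H_c$ has rank at most $n$.

By \eqref{Theta}, Lemma \ref{realize} applies to the $2^{m+1}=2^{\lceil n/2\rceil}$ series $H_c$ and $H_{-c}^*$. We use the same $\epsilon$ for all of them. They all have the same restriction to $\xi=\zeta$. They also have the same product with their transposes, namely
$$\Theta\Theta^*\prod_{i=1}^m\big(1-4^i(\rho-\rho_0)^2\big).$$
By \eqref{GH} and Proposition \ref{two}, the corresponding solutions have the same Hessian at $0$.

It remains to tell the solutions apart. The Taylor series of a solution determines $H$ up to a factor $g(z)h(w)$. So it determines the mixed terms of $\ln(H/H^*)$, that is, the terms divisible by $\xi\zeta$. We have
$$\ln\frac H{H^*}=\sum_{i=1}^m\ln\frac{1+c_i(\rho-\rho_0)}{1-c_i(\rho-\rho_0)}\ \pm\ \ln\frac{1+(\xi^n+\zeta^n)\rho}{1+(\xi^n+\zeta^n)\rho_0},$$
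with sign $+$ for $H=H_c$ and sign $-$ for $H=H_{-c}^*$. The last logarithm begins with $(\xi^n+\zeta^n)(\zeta-\xi)$, in degree $n+1\geq4$. So the mixed terms of degree $3$ are those of $\frac23(\sum c_i^3)(\zeta-\xi)^3$. They determine $\sum c_i^3$, and hence $c$. The coefficient of $\xi^n\zeta$ then determines the remaining sign. \qed
\end{subtitle}

\end{document}
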